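\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of stability with asymptotic phase]{A short proof of stability with asymptotic phase for delayed monostable waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Solar and Trofimchuk proved that a non-critical wave of the equation $u_t=u_{xx}+f(u(t,x),u(t-h,x))$ attracts, after an explicit shift, solutions whose initial phase varies over the delay interval. We give a short proof of their theorem which uses only calculus. From the solution we subtract the limiting wave and one exact solution of the equation linearized at zero. The mean value theorem then reduces the problem to a single differential inequality. We also treat the KPP-Fisher type nonlinearities and correct a constant in the formula for the phase.
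\end{abstract}

\maketitle

\section{Introduction: main results and applications}

Most stability theorems (see e.g. \cite{BS,S,ST16}) for a traveling wave\footnote{The speed $c$ is positive, and the profile $\phi$ is positive and bounded, with $\phi(-\infty)=0$. It need not be monotone or have a limit at $+\infty$.} $\phi(x+ct)$ of the monostable equation
\begin{equation}\label{E}
u_t(t,x)=u_{xx}(t,x)+f(u(t,x),u(t-h,x)),\quad t>0,\ x\in\R,
\end{equation}
with delay $h>0$ concern solutions\footnote{Solutions are global and classical: continuous for $t\geq -h$, of class $C^{1,2}$ for $t>0$, and bounded on each strip $[-h,T]\times\R$.} whose initial segment $u_0(s,x)$, $s\in[-h,0]$, is close at $x=-\infty$ to one fixed translate of the wave. If $u_0(s,x)$ is close to $\phi(x+cs+\alpha_0(s))$ with a non-constant continuous $\alpha_0$, there is no such translate. For monotone Mackey-Glass type equations, Solar and Trofimchuk first showed that the solution is then asymptotically confined between two translates \cite[Corollary 1]{ST16}. In \cite{ST} they proved, without monotonicity, that it selects a single translate, which they computed. The purpose of this note is to simplify their proof, the only one known to us. All quotations from \cite{ST} refer to the arXiv version.

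We keep the setting of \cite{ST}. The partial derivatives $f_1,f_2$ of $f$ are locally Lipschitz and $f_2(0,0)\geq0$. The wave is non-critical: the function
$$\chi_0(z)=z^2-cz+f_1(0,0)+f_2(0,0)e^{-zch}$$
has zeros $0<\lambda_1<\lambda_2$ and, for some $\nu\in(\lambda_1,\lambda_2)$,
\begin{equation}\label{tail}
\phi(x)=e^{\lambda_1x}+O(e^{\nu x}),\quad \phi'(x)=\lambda_1e^{\lambda_1x}+O(e^{\nu x}),\qquad x\to-\infty.
\end{equation}
The values of $\phi$ lie in $[0,M_1]$ and those of $u$ in $[M_2,M_3]\supset[0,M_1]$, where $M_3=+\infty$ is allowed. The constants $D\in\R$ and $L_2\geq0$ satisfy
\begin{equation}\label{DL}
\begin{aligned}
\sgn(w_1-w_2)\,\bigl(f(w_1,v_1)-f(w_2,v_1)\bigr)&\leq-D|w_1-w_2|,\\
|f(w,v_1)-f(w,v_2)|&\leq L_2|v_1-v_2|
\end{aligned}
\end{equation}
for all $w_1,w_2,v_1,v_2\in[M_2,M_3]$ and $w\in[0,M_1]$.

The phase is $\alpha(t)=\lambda_1^{-1}\ln A(t)$, where $A$ solves
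\begin{equation}\label{A}
A'(t)=q\,(A(t-h)-A(t)),\quad t>0,\qquad q:=f_2(0,0)e^{-\lambda_1ch},
\end{equation}
with $A(s)=A_0(s):=e^{\lambda_1\alpha_0(s)}$ on $[-h,0]$. By Lemma \ref{LA} below, there is $d<0$ such that
\begin{equation}\label{Ainf}
A(t)=A_\infty+O(e^{dt}),\quad t\geq-h,\qquad A_\infty:=\frac{A_0(0)+q\int_{-h}^0A_0(s)\,ds}{1+qh}.
\end{equation}
From now on, $d$ is any negative number with this property, and $a_*:=\lambda_1^{-1}\ln A_\infty$. The main result of \cite{ST}, Theorem 1.2 there, is the following.

\begin{theorem}\label{T1}
Let $f_2(0,0)>0$. Suppose that $\lambda\in(\lambda_1,\min\{2\lambda_1,\lambda_2\})$ and $\gamma\in(d,0)$ satisfy
\begin{equation}\label{gap}
\delta:=\gamma-\lambda^2+c\lambda+D-L_2e^{-\lambda ch}e^{-\gamma h}>0,
\end{equation}
and that
\begin{equation}\label{IC}
|u_0(s,x)-\phi(x+cs+\alpha_0(s))|\leq Ke^{\lambda x},\qquad (s,x)\in[-h,0]\times\R.
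\end{equation}
Then there is $K'\geq K$ such that
\begin{equation}\label{conv}
|u(t,x-ct-\alpha(t))-\phi(x)|\leq K'e^{\gamma t+\lambda x},\qquad t\geq-h,\ x\in\R.
\end{equation}
Moreover, $\alpha(+\infty)=a_*\in[\min\alpha_0,\max\alpha_0]$, and the total shift $a_*-\alpha_0(0)$ vanishes exactly when $A_0(0)=h^{-1}\int_{-h}^0A_0(s)\,ds$.
\end{theorem}

\begin{remark}
In \cite{ST}, $q$ is printed with an additional factor $1/\lambda_1$. This is a misprint: the cancellation in \cite[Lemma 2.1]{ST} also requires the value given in \eqref{A}. No other value is possible. Indeed, \eqref{conv} determines $A(t)$ as $\lim_{x\to-\infty}e^{-\lambda_1x}u(t,x-ct)$, and a non-constant function cannot solve \eqref{A} for two different values of $q$.
\end{remark}

The proof in \cite{ST} substitutes the modulated wave $\phi(x+ct+\alpha(t))$ into \eqref{E}. Its main step is to split and expand the resulting error until the leading terms cancel. A linear operator with a solution-dependent coefficient is then introduced, and the Phragm\'en-Lindel\"of principle is applied one delay interval at a time. Relation \eqref{Ainf} is obtained from the location of the complex characteristic roots of \eqref{A} and a theorem from \cite{BC}.

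Our proof never differentiates the modulated wave. Equation \eqref{A} says that
$$(A(t)-A_\infty)\,e^{\lambda_1(x+ct)}$$
is an \emph{exact} solution of \eqref{E} linearized at zero. We subtract it, together with the fixed wave $\phi(x+ct+a_*)$, from $u$. Each of these three functions solves its own equation, so the only error left is that of replacing $f$ by its linear part, and the mean value theorem bounds it. Characteristic roots of \eqref{A} are not needed either, because $A(t)$ is an average of its earlier values.

The phase equation \eqref{A} and the way of using \eqref{DL} are taken from \cite{ST}. So is the barrier $e^{\gamma t+\lambda x}$, which appears earlier in \cite{ST16,S}. Subtracting an explicit leading-edge term in order to enter a weighted space is a familiar device for fronts without delay, cf. the far-field/core decomposition in \cite{AS}. Our two lemmas are also of a classical kind. The first combines Doeblin's contraction argument for Markov chains with the first integral of Cooke-Yorke type equations \cite{CY}. The second is the weak maximum principle \cite[Chapter 3]{PW} with a delayed term. We prove both.

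The second lemma also handles the degenerate case considered in \cite{ST}, where $q=0$. Here a sum of two exponentials replaces both the fundamental solution estimates and the smoothly glued weight of \cite[Section 3]{ST}.

\begin{theorem}\label{T2}
Let $f(u,v)=g(u)(\kappa-v)$, where $\kappa>0$ and $g(0)=0$. Suppose that \eqref{gap} holds for some $\lambda\in(\lambda_1,\lambda_2)$ and $\gamma<0$, and that \eqref{IC} holds with an exponent $\lambda^*>\lambda_1$ in place of $\lambda$. If $\lambda_*:=\min\{\lambda^*,\lambda,2\lambda_1\}$ satisfies $\delta_*:=\gamma-\lambda_*^2+c\lambda_*+D>0$, then, for some $K'$,
\begin{equation}\label{conv2}
|u(t,x-ct-\alpha_0(0))-\phi(x)|\leq K'e^{\gamma t}\bigl(e^{\lambda_*x}+e^{\lambda x}\bigr),\qquad t\geq0,\ x\in\R.
\end{equation}
\end{theorem}

The argument in \cite[Section 3]{ST} yields \eqref{conv2} with $\gamma/2$ in place of $\gamma$, so Theorem \ref{T2} contains what is proved there. The statement of \cite[Theorem 1.3]{ST}, however, is printed without the term $e^{\lambda x}$ and for $t\geq-h$. For $t\geq0$, that form follows from \eqref{conv2} on every half-line $x\leq n$, and on the whole line if $\lambda_*=\lambda$. We do not claim it on the whole line when $\lambda_*<\lambda$. At a time $t<0$ it fails unless $\alpha_0(t)=\alpha_0(0)$.

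For non-negative initial data, the two theorems give the stability estimates of \cite[Corollaries 1.4 and 1.5]{ST}. For Nicholson's equation, $f(u,v)=-u+\beta ve^{-v}$ with $\beta>1$, one can take $D=1$ and $L_2=\beta$, so that $\delta=-\chi_0(\lambda)>0$ at $\gamma=0$. Since $u_0$ and $\phi$ are bounded, the exponent in \eqref{IC} can be lowered towards $\lambda_1$. Hence Theorem \ref{T1} applies, with a small $\gamma<0$, to every non-critical wave, provided that \eqref{IC} holds with some exponent larger than $\lambda_1$. For the KPP-Fisher equation, $f(u,v)=u(1-v)$, one can take $D=-1$ and $L_2=M_1=e^{ch}$, see \cite{BS}. Theorem \ref{T2} then applies, for every $\lambda^*>\lambda_1$ and a small $\gamma<0$, whenever $\lambda^2-c\lambda+1+e^{ch-\lambda ch}<0$ for some $\lambda$. Remark \ref{RK} gives the resulting estimate with a single exponential weight.

\section{Proof of Theorem \ref{T1}}

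\begin{lemma}\label{LA}
The solution of \eqref{A} takes values in $[\min A_0,\max A_0]$ and satisfies \eqref{Ainf} for some $d<0$.
\end{lemma}

\begin{proof}
For $T\geq0$ put $I_T=A([T-h,T])$. If $t\in[T,T+h]$, then
$$A(t)=e^{-q(t-T)}A(T)+\int_T^tqe^{-q(t-s)}A(s-h)\,ds$$
is an average of points of $I_T$ in which $A(T)$ has weight at least $\theta:=e^{-qh}$. Hence $I_{T+h}\subset\theta A(T)+(1-\theta)I_T\subset I_T$, and the nested intervals $I_{nh}$ shrink geometrically to a point. This point is $A_\infty$, because $A(t)+q\int_{t-h}^tA(s)\,ds$ is constant.
\end{proof}

We work in the moving frame and write
$$\cH w=w_t-w_{xx}+cw_x,\qquad \hat w(t,x)=w(t-h,x-ch),$$
$$F(w)=f(w,\hat w),\qquad F_0(w)=f_1(0,0)w+f_2(0,0)\hat w.$$

\begin{lemma}\label{LM}
Let $z:[-h,\infty)\times\R\to\R$ be non-positive for $t\leq0$, and continuous and bounded above on each strip $[0,T]\times\R$. Suppose that, on the set where $z>0$, it is of class $C^{1,2}$ and satisfies $\cH z\leq L\max\{z,\hat z\}$ with a constant $L\geq0$. Then $z\leq0$ everywhere.
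\end{lemma}

\begin{proof}
The function $\omega=e^{(L+c+2)t}\cosh x$ satisfies $\cH\omega>L\omega$ and $\hat\omega\leq\omega$. If $z$ is positive somewhere in $[-h,T]\times\R$, then $z/\omega$ attains a maximum $m>0$ on this strip, at a point with $t>0$. At that point $z-m\omega$ attains its maximum $0$. Therefore $\cH z\geq m\cH\omega>Lz$ and $\hat z\leq m\hat\omega\leq z$ there, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The assertions about $a_*$ follow from Lemma \ref{LA} and the formula for $A_\infty$. To prove \eqref{conv}, we may replace $u(t,x)$ by $u(t,x-a_*)$ and so assume that $a_*=0$. Then $A(t)-1$ and $\alpha(t)$ are $O(e^{\gamma t})$. Set
$$v=u(t,x-ct),\quad \psi=\phi(x+\alpha(t)),\quad p=(A(t)-1)e^{\lambda_1x},\quad E=e^{\gamma t+\lambda x}.$$
All $O$-terms below are uniform in $t$ and $x$. By \eqref{IC}, $v-\psi=O(E)$ for $t\leq0$. Since $\alpha$ is bounded, it suffices to prove the same for all $t$. By \eqref{E}, \eqref{A} and $\chi_0(\lambda_1)=0$,
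\begin{equation}\label{three}
\cH v=F(v),\qquad \cH\phi=F(\phi),\qquad \cH p=F_0(p),\qquad t>0.
\end{equation}

As in \cite{ST}, we use \eqref{tail} in the form $\phi'(x)=\lambda_1e^{\lambda_1x}+O(e^{\lambda x})$, $x\in\R$. (This form is taken for granted there; we check it in the Appendix.) Integration gives
\begin{equation}\label{one}
\psi-\phi=\int_0^{\alpha(t)}\phi'(x+s)\,ds=p+O(E).
\end{equation}
By the mean value theorem, for some $\xi$ on the segment joining $(\phi,\hat\phi)$ to $(\psi,\hat\psi)$,
\begin{equation}\label{two}
F(\psi)-F(\phi)=\nabla f(\xi)\cdot(p,\hat p)+O(E)=F_0(p)+O(E).
\end{equation}
The last equality holds because $p,\hat p=O(e^{\gamma t+\lambda_1x})$ and, as $0<\lambda-\lambda_1<\lambda_1$,
$$\nabla f(\xi)-\nabla f(0,0)=O(|\xi|)=O(\min\{1,e^{\lambda_1x}\})=O(e^{(\lambda-\lambda_1)x}).$$

Now let $w=v-\phi-p$. By \eqref{three}--\eqref{two}, there is a constant $C$ such that
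$$|w-(v-\psi)|\leq CE\quad(t\geq-h),\qquad |\cH w-(F(v)-F(\psi))|\leq CE\quad(t>0).$$
Where $t>0$ and $|w|>CE$, the functions $w$ and $v-\psi$ have the same sign. Adding and subtracting $f(\psi,\hat v)$ and using \eqref{DL}, we find at these points that
\begin{equation}\label{ineq}
\cH|w|\leq-D|v-\psi|+L_2|\hat v-\hat\psi|+CE\leq-D|w|+L_2|\hat w|+C_1E,
\end{equation}
with another constant $C_1$. On the other hand, \eqref{gap} reads
\begin{equation}\label{bar}
\cH E=-DE+L_2\hat E+\delta E.
\end{equation}
Take $Q\geq\max\{C,C_1/\delta\}$ so large that $z:=|w|-QE$ is non-positive for $t\leq0$. Then $z\leq|v-\psi|$ is bounded above on each strip, and $\cH z\leq-Dz+L_2\hat z$ wherever $z>0$. Lemma \ref{LM} with $L=|D|+L_2$ gives $z\leq0$. Hence $|v-\psi|\leq(Q+C)E$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We may assume that $\alpha_0(0)=0$. Keep $v$ and $E$ as above, and set
$$E_*=e^{\gamma t+\lambda_*x},\qquad \ell(x)=|g(\phi(x))|\leq L_2.$$
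Let $w=v-\phi$ for $t\geq0$ and $w=0$ for $t<0$. For $0<t<h$, both $\ell$ and $\hat v-\hat\phi$ are $O(\min\{1,e^{\lambda_1x}\})$, so their product is $O(E_*)$, because $\lambda_*\leq2\lambda_1$. Thus, wherever $t>0$ and $w\neq0$,
$$\cH|w|\leq-D|w|+\ell\,|\hat v-\hat\phi|\leq-D|w|+\ell\,|\hat w|+CE_*.$$
By \eqref{bar}, the function $W=E_*+NE$ satisfies, for large $N$,
$$\cH W+DW-\ell\hat W\geq\delta_*E_*-\ell\hat E_*+N\delta E\geq\tfrac12\delta_*E_*.$$
Indeed, $\ell\hat E_*\leq\frac12\delta_*E_*$ on some half-line $x\leq x_0$ since $\ell(-\infty)=0$, and $\ell\hat E_*=O(E)$ for $x\geq x_0$ since $\lambda_*\leq\lambda$. Finally, $w(0,x)$ is bounded and $O(e^{\lambda^*x})$, hence $O(e^{\lambda_*x})$. So Lemma \ref{LM} applies to $z=|w|-QW$ with large $Q$ and gives \eqref{conv2}. \qed

\begin{remark}\label{RK}
A non-negative solution of the KPP-Fisher equation satisfies $\cH v\leq v$, while $\cH e^{\lambda_1x}=e^{\lambda_1x}$. Lemma \ref{LM} therefore gives $v\leq Ce^{\lambda_1x}$, so that $v-\phi=O(e^{\lambda_1x})$. Fix $\mu=(1-\theta)\lambda_1+\theta\lambda\in(\lambda_1,\lambda_*]$. Using \eqref{conv2} for $x\leq0$, and the weighted geometric mean of the two bounds for $x\geq0$, we obtain $v-\phi=O(e^{\theta\gamma t+\mu x})$ for all $t\geq0$ and $x\in\R$.
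\end{remark}

\section*{Appendix}

We check that the exponent $\nu$ in \eqref{tail} imposes no restriction on $\lambda$: the function $r(x)=\phi'(x)-\lambda_1e^{\lambda_1x}$ is $O(e^{\lambda x})$ on $\R$ for every $\lambda\in(\lambda_1,\min\{2\lambda_1,\lambda_2\})$.

The function $\phi'-c\phi$ has the bounded derivative $-F(\phi)$ and bounded integrals over unit intervals, so $\phi'$ is bounded. Hence $r=O(e^{\mu x})$ on $\R$ for every $\mu\in[\lambda_1,\nu]$, and we may assume that $\lambda>\nu$. Differentiation of $\cH\phi=F(\phi)$ gives
$$(\cH-F_0)r=\bigl(\nabla f(\phi,\hat\phi)-\nabla f(0,0)\bigr)\cdot(\phi',\hat\phi')=O(\min\{1,e^{2\lambda_1x}\})=O(e^{\lambda x}).$$
Next, $(\cH-F_0)e^{\mu x}=-\chi_0(\mu)e^{\mu x}$, and the strictly convex function $\chi_0$ is negative at $\nu$ and at $\lambda$. Therefore, for small $\varepsilon>0$ and large $Q$, the function
$$z=|r|-Q\bigl(e^{\lambda x}+e^{\nu x-\varepsilon t}\bigr)$$
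satisfies $\cH z\leq F_0(z)$ wherever $z>0$. It is also bounded above and non-positive for $t\leq0$. By Lemma \ref{LM}, $z\leq0$. Letting $t\to+\infty$, we obtain $|r(x)|\leq Qe^{\lambda x}$.

\end{document}
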